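\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Superpositions with $2n$ inner functions]{Kolmogorov superpositions \\ with $2n$ inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Kolmogorov and Sternfeld, exactly $2n+1$ fixed inner functions are needed to write every continuous function on $[0,1]^n$, $n\geq 2$, as a sum of continuous functions of the individual inner functions. We show that $2n$ suffice if the summands may be products of two such functions. The number of summands depends only on $n$. We deduce that, for all large $N$, every continuous map from the cube to $SU(N)$ is a finite product of $SU(N)$-valued functions of the same $2n$ inner functions. For these $N$ this answers a question of Dzhenzher, who showed that the corresponding statement is false for $U(N)$.
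\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The study of superpositions of continuous functions goes back to Hilbert's thirteenth problem, whose continuous version was solved by Arnold \cite{Arn} and Kolmogorov \cite{Kol}. Kolmogorov found continuous \emph{inner functions} $\phi_1,\dots,\phi_{2n+1}$ on $[0,1]^n$ such that every continuous real function on the cube has the form
\begin{equation}\label{eq:kolmogorov}
f=g_1(\phi_1)+\dots+g_{2n+1}(\phi_{2n+1})
\end{equation}
with continuous \emph{outer functions} $g_i\colon\RR\to\RR$. The inner functions embed the cube in $\RR^{2n+1}$, and an embedding with this property is called \emph{basic}. It is natural to ask whether so many coordinates are needed, and we begin with what is known.

Ostrand \cite{Ost} extended \eqref{eq:kolmogorov} to all compact metric spaces of dimension $n$. Sternfeld \cite{Ste} proved that for $n\geq2$ no such space has a basic embedding in $\RR^{2n}$; shorter proofs are in \cite{Lev,Dzh1}. This closes the question as long as the outer functions are combined by addition.

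The situation is different for absolutely convergent infinite series of products of outer functions. Any embedding whose image is a Helson set gives such a representation. Helson manifolds were constructed by McGehee and Woodward \cite{MW}, and M\"uller \cite{Mul} found a Helson surface in $\RR^3$. These results do not give finite expressions.

Finite products occur in recent work of Dzhenzher \cite{Dzh2} on maps into a Lie group $G$. There a map is to be written as a product of $G$-valued functions of the individual inner functions, each of which may be used repeatedly. For a unitary group such a product is a quantum circuit in which every gate depends on one number. Dzhenzher shows that $2n+1$ inner functions suffice on the cube for any connected $G$. Using the determinant and Sternfeld's theorem, he shows that this is optimal for $U(N)$ when $n\geq2$. For $SU(N)$ he finds that two coordinates suffice on the circle. He then asks \cite[Section 5]{Dzh2} whether in dimension $n\geq2$ the number $2n+1$ can be decreased for the special unitary group, and in particular whether four coordinates suffice for the square and $SU(2)$.

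Our main result, Theorem \ref{thm:main}, gives continuous functions $\phi_1,\dots,\phi_{2n}$ on $[0,1]^n$ and an integer $L=L(n)$ such that every continuous real function has the form
\begin{equation}\label{eq:main}
f=\sum_{l=1}^{L}g_l(\phi_{i_l})\,h_l(\phi_{j_l})
\end{equation}
with continuous $g_l,h_l$. So a single layer of multiplications removes Sternfeld's obstruction. The same holds on every closed smooth $n$-manifold. We deduce in Theorem \ref{thm:groups} that $2n$ coordinates suffice for $SU(N)$ whenever $N>8L$, and for every connected semisimple Lie group without compact factors. In particular four coordinates suffice for the square and these groups. Our value of $L$ is large, and we do not decide the case of $SU(2)$. Nor do we claim that $2n$ is the least possible number. As in \cite{Ste,Dzh2}, the inner functions are arbitrary continuous functions on the cube.

The difficulty can be seen from the usual proof of \eqref{eq:kolmogorov}. At each point at most $n$ of the outer functions take a value meant for some other point, and they are outvoted by the remaining $n+1$. With $2n$ functions the vote can be tied. We show that a tie can be broken using a bounded amount of extra information from each coordinate. We also show that a tie is good enough for cancelling unwanted terms. An iteration then combines the two facts into an exact formula.

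The paper is arranged as follows. Section \ref{sec:background} contains the definitions. Section \ref{sec:generic} describes two properties of a generic embedding, corresponding to the two facts just mentioned. The superposition theorem is in Section \ref{sec:main} and the application to Lie groups is in Section \ref{sec:groups}. The two longest proofs are given in the appendices.

\section{Background material}\label{sec:background}

\subsection{Basic embeddings}
Let $X$ be a compact metric space, $G$ a connected Lie group and $\phi=(\phi_1,\dots,\phi_d)\colon X\to\RR^d$ an embedding. Write $G_\phi$ for the subgroup of $C(X,G)$ generated algebraically by the maps $u\circ\phi_i$, where $u\in C(\RR,G)$ and $1\leq i\leq d$.

\begin{definition}[\cite{Dzh2}]
The embedding $\phi$ is \emph{$G$-basic with repetitions} if $G_\phi=C(X,G)$.
\end{definition}

For $G=\RR$ this is a basic embedding. Every element of $G_\phi$ is null-homotopic, so the most one can ask on a general space is that $G_\phi$ be the identity component $C(X,G)_0$.

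\subsection{A space of embeddings}
From now on $n\geq1$, $d=2n$, and $X\subset\RR^d$ is a non-empty compact set whose $(n+1)$-dimensional Hausdorff measure is zero. Examples are the cube $[0,1]^n$ and, by Whitney's embedding theorem, every closed smooth $n$-manifold. We write $|\cdot|$ for the maximum norm on any $\RR^k$, $|\cdot|_2$ for the Euclidean norm and $\|\cdot\|$ for the uniform norm. Distances refer to the maximum norm.

Let $\cE_0$ be the set of restrictions to $X$ of bi-Lipschitz homeomorphisms of $\RR^d$, and let $\cE$ be its closure in $C(X,\RR^d)$. If $\phi\in\cE$ and $h$ is a uniform limit of bi-Lipschitz homeomorphisms of $\RR^d$, then $h\circ\phi\in\cE$. A property holds for \emph{generic} $\phi$ if it holds on a countable intersection of dense open subsets of the complete metric space $\cE$. The use of Baire's theorem to find inner functions is standard; see Kahane \cite{Kah}.

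Given maps $c_i\colon\RR\to\RR^k$ for $1\leq i\leq d$, we write $c(t)=(c_1(t_1),\dots,c_d(t_d))$ for $t\in\RR^d$.

\section{The generic embedding}\label{sec:generic}

The usual approximating maps are constant in each coordinate on many small sets. In $\RR^{2n}$ we must construct them without creating double points that survive perturbation. We do this with radial projections, in the manner of Federer and Fleming \cite{FF}.

A \emph{mark} $a$ consists of a coordinate $i\in\{1,\dots,d\}$, a \emph{level} $\ell(a)\in\RR$ and a \emph{site} $y(a)\in\RR^d$.

\begin{lemma}\label{lem:marks}
Let $\phi\in\cE_0$ and $r>0$. There are $\psi\in\cE$ with $\|\psi-\phi\|\leq r$ and finitely many marks, with sites in $\phi(X)$, such that:
\begin{enumerate}
\item the marks in coordinate $i$ have distinct levels and satisfy $|\ell(a)-y(a)_i|\leq r$;
\item for each $x\in X$ there are at least $n$ coordinates $i$ having a mark $a$ with $\psi_i(x)=\ell(a)$ and $|\psi(x)-y(a)|\leq r$.
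\end{enumerate}
\end{lemma}

In the situation of (2) we say that $x$ is \emph{held at} $a$.

\begin{proof}
A $k$-box is a product of $k$ compact intervals of positive length and $d-k$ points, in any order. Its levels in coordinate $i$ are the endpoints of its $i$-th factor. Put $\rho=r/(2d)$. Cover $\phi(X)$ by finitely many $d$-boxes of diameter at most $\rho$, each meeting $\phi(X)$, so that in each coordinate all their levels are distinct. These levels are the marks. The site of a mark is any point of $\phi(X)$ in its box.

For $k=d,d-1,\dots,n$ we construct a Lipschitz map $\psi^k\in\cE$ with $\|\psi^k-\phi\|\leq(d-k)\rho$. Its image will be covered by finitely many $k$-boxes of diameter at most $\rho$. Each level of such a box will be a mark whose site is within $(d-k+1)\rho$ of every point of the box. We start with $\psi^d=\phi$, and $\psi=\psi^n$ will prove the lemma.

Let $k>n$ and let $B_1,B_2,\dots$ be the boxes for $\psi^k$. Cut $B_j$ into relatively open $k$-dimensional cells along all levels of the boxes that meet it. Each cell is either contained in or disjoint from any $B_{j'}$, and it is disjoint unless $B_j$ and $B_{j'}$ span the same affine subspace. Discard the cells of $B_j$ that lie in some $B_{j'}$ with $j'<j$. The closures of the remaining cells cover the image, and each remaining cell misses the closures of the others.

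Treat these cells one at a time. The image has zero $k$-dimensional measure, so it misses a point $z$ of the cell $C$. Let $\Omega$ be the interior of the convex hull of $C$ and a small $(d-k)$-cube centred at $z$ and orthogonal to $C$. If the cube is small enough, $\Omega$ misses the closures of the other cells, since these are products of intervals disjoint from $C$. Let $\nu$ be the Minkowski functional of $\Omega$ about $z$, and put
$$
h(t)=z+\min\{1/\eps,\,1/\nu(t)\}\,(t-z)\quad\text{on }\Omega,\qquad h(t)=t\quad\text{elsewhere.}
$$
This Lipschitz map is the limit as $s\downarrow0$ of the bi-Lipschitz homeomorphisms $(1-s)h+s\,\mathrm{id}$. For small $\eps>0$ it pushes the part of the image in $C$ to the relative boundary of $C$, and fixes the rest of the image. Composing these maps with $\psi^k$ gives $\psi^{k-1}$, and the facets of the cells are the required $(k-1)$-boxes.
\end{proof}

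The first property says that a bounded amount of information from each coordinate distinguishes any two disjoint closed sets.

\begin{proposition}\label{prop:separate}
There is $\gamma_0>0$, depending only on $n$, such that for generic $\phi\in\cE$ the following holds. For any disjoint closed sets $A,B\subset X$ there are continuous maps $c_i\colon\RR\to[-1,1]^5$ with
$$
|c(\phi(x))-c(\phi(x'))|>\gamma_0\qquad(x\in A,\ x'\in B).
$$
\end{proposition}

The proof is in Appendix \ref{app:separate}. We use it in the following form.

\begin{corollary}\label{cor:colours}
There is an integer $m\geq1$, depending only on $n$, such that for generic $\phi\in\cE$ the following holds. If $e\in C(X,[-1,1])$ and $0<\eta\leq1/2$, there are continuous maps $c_i\colon\RR\to[0,1]^3$ with
$$
|c(\phi(x))-c(\phi(x'))|\leq\eta^m\quad\Longrightarrow\quad|e(x)-e(x')|\leq\eta .
$$
\end{corollary}

\begin{proof}
For $1\leq j\leq\log_2(4/\eta)$ and $0\leq k<8$ let $A_{jk}$ be the set on which $2^je\in[k,k+1]+8\ZZ$. If $|e(x)-e(x')|>\eta$, then $2<2^j|e(x)-e(x')|\leq4$ for one of these $j$. So $x$ and $x'$ lie in two disjoint sets $A_{jk}$, $A_{jk'}$. Apply Proposition \ref{prop:separate} to all such pairs and concatenate the results. This gives maps $C_i$ from $\RR$ to a cube of dimension $O(\log(1/\eta))$ such that $|e(x)-e(x')|>\eta$ implies $|C(\phi(x))-C(\phi(x'))|>\gamma_0$.

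The cube has a $\gamma_0/4$-net of $Q\leq\eta^{-O(1)}$ points, which we number $1,\dots,Q$. Divide a compact interval containing $\phi_i(X)$ into pieces on which $C_i$ varies by at most $\gamma_0/4$. At a division point $t$ choose the number $k$ of a net point within $\gamma_0/4$ of $C_i(t)$, and put $c_i(t)=(k/Q,(k/Q)^2,(k/Q)^3)$. Extend $c_i$ linearly over each piece and by constants outside the interval.

If $|C_i(t)-C_i(t')|>\gamma_0$, the pieces containing $t$ and $t'$ have no number in common. Lagrange interpolation gives a polynomial of degree at most three, with coefficients $O(Q^3)$, which is $0$ at the values $k/Q$ of the first piece and $1$ at those of the second. Hence $|c_i(t)-c_i(t')|$ is at least a constant times $Q^{-3}$. This exceeds $\eta^m$ for a suitable $m$.
\end{proof}

The second property says that $n$ coordinates can cancel the other $n$. For an integer $q\geq1$ let $S=[0,4q]$. For $1\leq j\leq q$ and $s\in[-1,1]$, write $(j,s)$ for the point $4j-2+s$ of $S$.

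\begin{proposition}\label{prop:balance}
For generic $\phi\in\cE$ the following holds for all $q$ and all $\eta>0$. Let $u_1,\dots,u_d\colon S\times X\to[-1-\eta,1+\eta]$ be continuous. Suppose that for every $x$ there is a $j$ with
\begin{equation}\label{eq:ramp}
|u_i((j,s),x)-s|\leq\eta\qquad\text{for all $i$ and all $s\in[-1,1]$.}
\end{equation}
Then there are continuous maps $\sigma_i\colon\RR\to S$ with
\begin{equation}\label{eq:balance}
\Big|\sum_{i=1}^du_i\big(\sigma_i(\phi_i(x)),x\big)\Big|\leq20d\eta\qquad(x\in X).
\end{equation}
\end{proposition}

\begin{proof}
Fix $q$, a rational $\eta$ and a family $(u_i)$ satisfying the hypotheses. The set of $\phi$ for which the left side of \eqref{eq:balance} can be made everywhere less than $9d\eta$ is open. It suffices to show that it is dense, since for each $q$ and $\eta$ we may then intersect over a countable dense set of families.

Take $\phi\in\cE_0$ and identify $X$ with $\phi(X)$. Extend the $u_i$ to uniformly continuous functions on $S\times\RR^d$ with the same bound. Let $r$ be so small that they vary by at most $\eta$ when the second argument moves by at most $4r$, and apply Lemma \ref{lem:marks}. For each mark $a$ choose $j_a$ satisfying \eqref{eq:ramp} at $y(a)$. Choose $0<\eps\leq r/2$ so that the intervals $J_a=[\ell(a)-\eps,\ell(a)+\eps]$ in each coordinate are disjoint. On $J_a$ put
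$$
s_a(t_i)=(t_i-\ell(a))/\eps,\qquad\sigma_i(t_i)=(j_a,s_a(t_i)),
$$
and extend $\sigma_i$ to a uniformly continuous map $\RR\to S$. Let $H(t)=\sum_iu_i(\sigma_i(t_i),t)$.

Let $\chi_a\colon\RR^d\to[0,1]$ be Lipschitz, equal to $1$ within $2r$ of $y(a)$ and to $0$ beyond $3r$. Define a Lipschitz vector field $V$ by
$$
V_i(t)=\eps\,\chi_a(t)\,(1-s_a(t_i)^2)
$$
if $t_i\in J_a$ for a mark $a$ in coordinate $i$, and $V_i(t)=0$ otherwise. Along an integral curve each coordinate is non-decreasing and changes by at most $r$. If the $i$-th coordinate moves, the curve stays within $4r$ of $y(a)$, so the $i$-th term of $H$ is within $2\eta$ of $s_a(t_i)$. Otherwise this term varies by at most $\eta$. Thus $H$ never drops by more than $4d\eta$ along an integral curve.

On the curve starting at $\psi(x)$ we have $s_a=\tanh\tau$ at time $\tau$, for each mark $a$ at which $x$ is held. Choose $\tau_0>0$ with $\tanh\tau_0\geq1-\eta$. At time $\tau_0$,
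$$
H\geq n(1-3\eta)-n(1+\eta)=-2d\eta ,
$$
and similarly $H\leq2d\eta$ at time $-\tau_0$.

Choose a Lipschitz function $\theta\colon\RR^d\to[-1,1]$ with $\theta H\leq0$ which is $1$ where $H\leq-3d\eta$, is $0$ where $H=0$, and is $-1$ where $H\geq3d\eta$. Let $h$ be the time $\tau_0$ map of $\theta V$. It is a bi-Lipschitz homeomorphism. Suppose $H(\psi(x))\leq0$. The trajectory of $\psi(x)$ stays in $\{H\leq0\}$ and moves forward, if at all, along an integral curve of $V$. It cannot stay in $\{H\leq-3d\eta\}$ throughout $[0,\tau_0]$. Therefore $-7d\eta\leq H(h\psi(x))\leq0$. The case $H(\psi(x))\geq0$ is symmetric.

Since $\|h\psi-\phi\|\leq2r$, the left side of \eqref{eq:balance} for the map $h\psi\in\cE$ is at most $8d\eta$. As $r$ can be arbitrarily small, this proves density.
\end{proof}

\section{A superposition theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $n\geq1$ there is an integer $L=L(n)$ with the following property. Let $X\subset\RR^{2n}$ be compact, with zero $(n+1)$-dimensional Hausdorff measure. Then a generic $\phi\in\cE$ is an embedding $X\to\RR^{2n}$, and every $f\in C(X,\RR)$ has the form \eqref{eq:main} with bounded continuous functions $g_l,h_l\colon\RR\to\RR$.
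\end{theorem}

Fix a $\phi$ satisfying the conclusions of Corollary \ref{cor:colours} and Proposition \ref{prop:balance}, and a compact interval $T$ containing every $\phi_i(X)$. Let $M$ and $R$ be integers, to be specified in terms of $n$. For $b\in\RR^M$ write $\hat b=(b,|b|_2^2)\in\RR^{M+1}$.

A \emph{system} of outer functions consists of continuous maps
$$
z_i\colon T\to\RR,\qquad p_i^\nu\colon T\to(\RR^{M+1})^d,\qquad b_i^\nu\colon T\to\RR^M
$$
for $1\leq i\leq d$ and $\nu=0,1$. We abbreviate $v_i=(p_i^0,p_i^1,b_i^0,b_i^1)$. A system determines the following functions on $X$:
$$
P^\nu=\sum_ip_i^\nu(\phi_i),\qquad b^\nu=\big(b_i^\nu(\phi_i)\big)_{i=1}^d,\qquad\hat b^\nu=\big(\hat b_i^\nu(\phi_i)\big)_{i=1}^d,
$$
and
\begin{equation}\label{eq:F}
F=\sum_iz_i(\phi_i)+\langle P^0,\hat b^0\rangle+\langle P^1,\hat b^1\rangle .
\end{equation}
Notice that $F$ has the form \eqref{eq:main} with $L=d+2d^2(M+1)$.

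We solve $F=f$ by an iteration with rapidly decreasing errors, of the kind introduced by Nash \cite{Nas}. In one step we record the present error by a small change of $b^1$. At the same time we change $P^0$ so as to remove the error previously recorded in $b^0$, together with the side effect of changing $b^1$. In the next step the indices $0$ and $1$ exchange roles. The condition that is passed from one step to the next is as follows. For $0<\eps<1$ put $\eps_k=\eps^{R^k}$.

\begin{definition}\label{def:good}
A system is \emph{$(\eps,\nu)$-good} for $f$ if there is $e\in C(X,\RR)$ such that:
\begin{enumerate}
\item[(a)] $\|e\|\leq\eps^3$ and $\|f-F-e\|\leq\eps_1^3$;
\item[(b)] if $|b^\nu(x)-b^\nu(x')|\leq\eps$, then $|e(x)-e(x')|\leq\eps_3$ and $|P^{1-\nu}(x)-P^{1-\nu}(x')|\leq\eps_3$;
\item[(c)] each $v_i(T)$ lies in a union of at most $1/\eps_4$ line segments.
\end{enumerate}
\end{definition}

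Condition (b) says that $e$ and $P^{1-\nu}$ are very flat as functions of $b^\nu$, much as in Whitney's example \cite{Whi} of a function that is not constant on an arc of critical points. Condition (c) leaves room in $\RR^M$ to restore this flatness at each step.

\begin{proposition}\label{prop:step}
There are integers $R\geq4$ and $M$, and constants $C_*,\eps_*>0$, all depending only on $n$, with the following property. If $\eps<\eps_*$ and a system with all $\|v_i\|\leq1$ is $(\eps,\nu)$-good for $f$, then there is a system within uniform distance $C_*\eps$ of it which is $(\eps_1,1-\nu)$-good for $f$.
\end{proposition}

We prove this in Appendix \ref{app:step}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eps<\eps_*$ with $C_*\sum_{k\geq0}\eps_k\leq1$. The functions of the form \eqref{eq:main} are closed under scalar multiplication, so we may assume $\|f\|\leq\eps_1^3$. The zero system is then $(\eps,0)$-good, with $e=0$. Applying Proposition \ref{prop:step} repeatedly gives a uniformly convergent sequence of systems, and the $k$-th satisfies $\|f-F\|\leq2\eps_k^3$. For the limit system $F=f$. Extend its functions from $T$ to $\RR$ by constants. Finally $\phi$ is injective, because every continuous function on $X$ factors through it.
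\end{proof}

\section{The special unitary group}\label{sec:groups}

\begin{theorem}\label{thm:groups}
Let $X$, $\phi$ and $L$ be as in Theorem \ref{thm:main}. Then $G_\phi=C(X,G)_0$ in each of the following cases:

\noindent(a) $G=SU(N)$ with $N>8L$;

\noindent(b) $G$ is connected and semisimple, with no compact factors.

\noindent In particular, for these groups $[0,1]^n$ has an embedding in $\RR^{2n}$ which is $G$-basic with repetitions.
\end{theorem}

\begin{proof}
Call an element $Z$ of the Lie algebra $\mathfrak g$ \emph{attainable} if $\exp(fZ)\in G_\phi$ for all $f\in C(X,\RR)$. Since $G_\phi$ contains the constants, the attainable elements are invariant under conjugation and span an ideal. Suppose they span $\mathfrak g$, and choose an attainable basis $Z_1,\dots,Z_k$. Every map $X\to G$ close enough to the identity is $\exp(f_1Z_1)\cdots\exp(f_kZ_k)$ for some continuous $f_j$. So $G_\phi$ is an open subgroup and contains $C(X,G)_0$. It is therefore enough to find a non-zero attainable element in each simple factor of $\mathfrak g$.

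In case (b), take a restricted root vector $Z$ in the factor and an element $Y$ with $[Y,Z]=Z$. For $h>0$,
$$
\exp((\log h)Y)\exp(gZ)\exp(-(\log h)Y)=\exp(ghZ).
$$
Each $h_l$ in \eqref{eq:main} is a difference of two positive continuous functions, so $Z$ is attainable.

In case (a) we borrow two devices from quantum algorithms: linear combinations of unitaries and amplitude amplification \cite{BCCKS,BHMT}. Apply Theorem \ref{thm:main} to $\cos f$ and $\sin f$. For any sufficiently large $\lambda$, each outer function equals $\lambda(e^{\mathrm i\beta}+e^{-\mathrm i\beta})/2$ for a continuous real function $\beta$. Expanding the products gives
$$
e^{\mathrm if}=\frac{\lambda^2}{4}\sum_{l=1}^{8L}\zeta_l,\qquad\zeta_l\in U(1)_\phi .
$$
Let $D=\diag(\zeta_1,\dots,\zeta_{8L})\in U(8L)_\phi$ and $\xi=(1,\dots,1)/\sqrt{8L}$. Choose $\lambda$ so that $1/(2L\lambda^2)=\sin\alpha$, where $\alpha=\pi/(4k+2)$ for some integer $k\geq1$. At each point of $X$,
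$$
D\xi=\sin\alpha\;e^{\mathrm if}\xi+\cos\alpha\;\xi^\perp
$$
for a unit vector $\xi^\perp$ orthogonal to $\xi$. Let $Q=1-2\xi\xi^*$. On the real plane spanned by $\xi^\perp$ and $e^{\mathrm if}\xi$, the operators $Q$ and $-DQD^{-1}$ are the reflections in the lines through $\xi^\perp$ and $D\xi$. Their composite is the rotation through $2\alpha$. Since $(2k+1)\alpha=\pi/2$, the map
$$
U=(-DQD^{-1}Q)^kD\in U(8L)_\phi
$$
satisfies $U\xi=e^{\mathrm if}\xi$.

Extend $U$ by the identity to $\CC^N$ and take a unit vector $\xi'$ orthogonal to $\CC^{8L}$. Let $w\in SU(N)$ send $\xi$ to $\xi'$ and $\xi'$ to $-\xi$, and fix their orthogonal complement. Then $UwU^{-1}w^{-1}=\exp(fZ)$, where $Z=\mathrm i(\xi\xi^*-\xi'\xi'^*)$. Every continuous map $\RR\to U(N)$ is the product of a continuous scalar function and a continuous map to $SU(N)$, and the scalars cancel in the commutator. Hence $Z$ is attainable.

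The last assertion holds because the cube is contractible.
\end{proof}

For $n\geq2$ the cube has no embedding in $\RR^{2n}$ which is $U(N)$-basic with repetitions, by \cite[Theorem 2.1]{Dzh2} and \cite{Ste}. Thus for large $N$ the determinant is solely responsible for the need for a $(2n+1)$-st coordinate.

\appendix

\section{Proof of Proposition \ref{prop:separate}}\label{app:separate}

There is a countable family of pairs of disjoint closed subsets of $X$ such that every disjoint closed pair is contained in one of them. So we may fix $A$ and $B$. Let $U_\gamma$ be the set of $\phi\in\cE$ for which there are continuous $c_i\colon\RR\to[-1,1]^5$ with $|c(\phi(x))-c(\phi(x'))|>\gamma$ on $A\times B$. This set is open. We shall prove that for $0<\gamma\leq1$,
\begin{equation}\label{eq:improve}
U_\gamma\subset\overline{U_{\gamma'}},\qquad\text{where}\quad\gamma'=C^{-1}\big(\log_2(4/\gamma)\big)^{-C}
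\end{equation}
and $C$ depends only on $n$. Choose $\gamma_0\leq1$ so that $\gamma'\geq2\gamma$ whenever $\gamma<\gamma_0$. Every element of $\cE_0$ is injective and hence lies in some $U_\gamma$. Finitely many applications of \eqref{eq:improve} put it in $\overline{U_{\gamma_0}}$. So $U_{\gamma_0}$ is dense, which proves the proposition.

The logarithm in \eqref{eq:improve} comes from the colour reduction technique of Cole and Vishkin \cite{CV} and Linial \cite{Lin}. To show that two long names differ, it is enough to exhibit one digit in which they do.

\subsection*{Ties}
Since $U_\gamma$ is open, it is enough to approximate a given $\phi\in U_\gamma\cap\cE_0$. We may take its maps $c_i$ to be uniformly continuous. Put $\mu=\gamma/10$. Let $r$ be so small that $c$ varies by at most $\mu$ over distance $2r$, and apply Lemma \ref{lem:marks}.

The sets $\psi(A)$ and $\psi(B)$ are disjoint. Call a mark \emph{positive} if its site is within $2r$ of $\phi(A)$, and \emph{negative} if its site is within $2r$ of $\phi(B)$. No mark is both, and we discard those that are neither. Points of $A$ are held only at positive marks, and points of $B$ only at negative ones.

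Fix a $\mu$-net in $[-1,1]^{5d}$ whose points are numbered by binary strings of length $O(\log(4/\gamma))$. The \emph{name} $N(a)$ of a mark is a net point within $\mu$ of $c(y(a))$. Write $N(a)_i\in[-1,1]^5$ for its $i$-th block. For a mark $a$ in coordinate $i$,
\begin{equation}\label{eq:own}
|N(a)_i-c_i(\ell(a))|\leq2\mu .
\end{equation}

A \emph{tie} is a tuple $\omega=(\omega_1,\dots,\omega_d)$ of marks, one in each coordinate, such that $n$ are positive, $n$ are negative, and the point $t(\omega)=(\ell(\omega_i))_i$ lies in $\psi(A\cup B)$. Let $I(\omega)$ be the set of positive coordinates if $t(\omega)\in\psi(A)$, and the set of negative coordinates otherwise. A point of $A\cup B$ over $t(\omega)$ must be held at all the $\omega_i$ with $i\in I(\omega)$. Hence
\begin{equation}\label{eq:active}
|N(\omega_i)-c(t(\omega))|\leq2\mu\qquad(i\in I(\omega)).
\end{equation}
Call $\omega$ \emph{coherent} if the other names $N(\omega_j)$, $j\notin I(\omega)$, are pairwise within $4\mu$.

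\subsection*{States and labels}
We define \emph{states} of depth $0,1,2,3$ over each mark. The only state of depth $0$ over $a$ is $a$. A state of depth $k+1$ over a mark $a$ in coordinate $i$ is a triple
$$
\big(a,\ \omega,\ (s_j)_{j\notin I(\omega)}\big),
$$
where $\omega$ is a tie with $i\in I(\omega)$ and $\omega_i=a$, and $s_j$ is a state of depth $k$ over $\omega_j$. Its \emph{parent} is $a$ if $k=0$. Otherwise its parent is obtained by replacing each $s_j$ by its parent. There are finitely many states.

Consider such a state of depth $2$, and let $\omega^j$ be the tie in $s_j$. For each $j$ with $N(\omega^j_i)\neq N(a)$, choose a binary position in which these two names differ. The \emph{signature} of the state is the set of chosen positions, together with the digits of $N(a)$ in them. It agrees with the name $N(a)$ and with none of the different names $N(\omega^j_i)$.

The \emph{label} of a state $(a,\omega,(s_j))$ of depth $3$ records four things: the set $I(\omega)$, whether $\omega$ is coherent, the signature of the parent, and the signature of each $s_j$. A signature involves at most $n$ positions. So the possible labels can be numbered $1,\dots,\Lambda$, where $1/(2\Lambda)\geq\gamma'$ for a suitable $C$ in \eqref{eq:improve}.

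\subsection*{The new maps}
To each state $s$ assign concentric closed intervals $J_s\subset J_s'\subset J_s''$, of strictly increasing positive lengths, on the axis of its coordinate. For a mark, centre them at its level. Make these intervals so short that:
\begin{itemize}
\item the $J''_a$ in each coordinate are disjoint and have length at most $r$;
\item a box $\prod_iJ''_{a_i}$ meets $\psi(A)$ only if its centre lies in $\psi(A)$, and likewise for $\psi(B)$.
\end{itemize}
For the children of a state $s$, choose the intervals $J''$ disjoint and inside $J_s$.

Define $c_i'=(\theta_0,\theta_1,\theta_2,\theta_3,\lambda)\colon\RR\to[-1,1]^5$ using the states in coordinate $i$. The continuous function $\theta_k$ is $1$ on $J_s$ and non-negative on $J_s'$ for each state $s$ of depth $k$, and vanishes elsewhere; except that the sign of $\theta_0$ is reversed at negative marks. The continuous function $\lambda$ equals $l/\Lambda$ on $J_s'$ when $s$ has depth $3$ and label number $l$.

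Next we move $\psi$ inside the box $\prod_iJ''_{\omega_i}$ of each tie $\omega$. Put $I=I(\omega)$, and write points of the box as $(t_I,u)$, where $u=(u_j)_{j\notin I}$. Let $\rho_0=(\ell(\omega_i))_{i\in I}$. Every point of $\psi(A\cup B)$ in the box has $t_I=\rho_0$, because it comes from a point held at $n$ marks of the appropriate sign.

Let $k\leq2$. When each $u_j$ lies in $J''_{s_j}$ for a state $s_j$ of depth $k$, let $\rho_{k+1}(u)\in\RR^I$ be the tuple of centres of the intervals of the states $(\omega_i,\omega,(s_j))$. Let $\chi_k(u)\in[0,1]$ be Lipschitz, supported in the interiors of the boxes $\prod_jJ''_{s_j}$ of depth $k$, and equal to $1$ on the boxes $\prod_jJ'_{s_j}$. Put
$$
\rho(u)=\rho_0+\sum_{k=0}^2\chi_k(u)\big(\rho_{k+1}(u)-\rho_k(u)\big).
$$
This map is Lipschitz, takes values in $\prod_{i\in I}J_{\omega_i}$, and equals $\rho_0$ near the boundary of its domain. Since the intervals are nested, it has the following property:
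\begin{equation}\label{eq:respond}
\begin{gathered}
\text{if $u_j\in J'_{s_j}$ for states $s_j$ of depth $k\leq2$, for all $j\notin I$,}\\
\text{then $\rho(u)_i\in J_{(\omega_i,\omega,(s_j))}$ for all $i\in I$.}
\end{gathered}
\end{equation}

For fixed $u$ and each $i\in I$, take the homeomorphism of $J''_{\omega_i}$ that fixes the endpoints, sends the centre to $\rho(u)_i$ and is linear on each half. Together these define a bi-Lipschitz homeomorphism of the box which fixes its boundary. The boxes of different ties are disjoint, so we obtain a bi-Lipschitz homeomorphism $h$ of $\RR^d$. The map $\phi'=h\psi$ lies in $\cE$, and $\|\phi'-\phi\|\leq2r$.

\subsection*{Separation}
It remains to show that $\phi'\in U_{\gamma'}$. Suppose, on the contrary, that $t\in\phi'(A)$ and $t'\in\phi'(B)$ satisfy $|c'(t)-c'(t')|\leq1/(2\Lambda)$.

At $t$ at least $n$ coordinates have $\theta_0=1$, and at $t'$ at least $n$ have $\theta_0=-1$. These two sets of coordinates must be complementary, say $I$ and $I^c$. At both points $\theta_0$ is positive on $I$ and negative on $I^c$. So $t$ lies in the box of a tie $\omega$ with $I(\omega)=I$, and $t'$ lies in the box of a tie $\omega'$ with $I(\omega')=I^c$.

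Suppose all coordinates of $t$ and $t'$ lie in intervals $J'$ of depth $k\leq2$, as we have just seen for $k=0$. By \eqref{eq:respond}, $\theta_{k+1}=1$ at $t$ in the coordinates $I$, and at $t'$ in the coordinates $I^c$. So $\theta_{k+1}>0$ in all coordinates at both points. By induction, $t_i\in J'_{S_i}$ and $t_i'\in J'_{S_i'}$ for states $S_i,S_i'$ of depth $3$, for every $i$. Comparing the values of $\lambda$ shows that $S_i$ and $S_i'$ have the same label.

Let $s_i,s_i'$ be their parents. By \eqref{eq:respond},
$$
S_i=\big(\omega_i,\omega,(s_j)_{j\in I^c}\big)\quad(i\in I),\qquad S_j'=\big(\omega_j',\omega',(s_i')_{i\in I}\big)\quad(j\in I^c).
$$
For $j\in I^c$ let $\omega^j$ be the tie in $S_j$. Equality of labels gives $I(\omega^j)=I^c$, so we may write $S_j=(\omega_j,\omega^j,(s_{ji})_{i\in I})$. Fix $i\in I$. Equality of labels in coordinate $j$ shows that $s_{ji}$ and $s_i'$ have the same signature. Equality in coordinate $i$ shows the same for $s_i'$ and $s_i$. Now $s_{ji}$ is a state over $\omega_i^j$, so the signature of $s_i$ agrees with the name $N(\omega_i^j)$. By the definition of that signature,
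\begin{equation}\label{eq:names}
N(\omega_i^j)=N(\omega_i)\qquad(i\in I,\ j\in I^c).
\end{equation}
By \eqref{eq:active} and \eqref{eq:names}, $\omega^j$ is coherent. Since $S_j$ and $S_j'$ have the same label, $\omega'$ is coherent. Exchanging the roles of $t$ and $t'$ shows that $\omega$ is coherent as well.

Fix $j\in I^c$ and compare $N(\omega_j)$ with $c(t(\omega))$ block by block. For $i\in I^c$, coherence of $\omega$ and \eqref{eq:own} give
$$
|N(\omega_j)_i-c_i(\ell(\omega_i))|\leq6\mu .
$$
For $i\in I$, apply \eqref{eq:active} to $\omega^j$ to get $|N(\omega_j)_i-c_i(\ell(\omega^j_i))|\leq2\mu$. By \eqref{eq:own} and \eqref{eq:names}, $|c_i(\ell(\omega_i^j))-c_i(\ell(\omega_i))|\leq4\mu$. So the same bound holds for these $i$.

But $c(t(\omega))$ is within $\mu$ of $c(\phi(A))$. Also $N(\omega_j)$ is within $2\mu$ of $c(\phi(B))$, since $\omega_j$ is negative. Hence these two sets are at distance at most $9\mu<\gamma$, a contradiction. As $r$ can be arbitrarily small, this proves \eqref{eq:improve}. \qed

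\section{Proof of Proposition \ref{prop:step}}\label{app:step}

Let $m$ be as in Corollary \ref{cor:colours}, and put
$$
A=3d+5m+27,\qquad R=2A,\qquad M=R^5,\qquad\delta=\eps_4 .
$$
The letter $C$ denotes constants depending only on $n$, and $\eps$ is always assumed small in terms of $n$. By symmetry we take $\nu=0$. Let $e$ be as in Definition \ref{def:good} and put $e'=f-F-e$. Corollary \ref{cor:colours} gives $c_i\colon\RR\to[0,1]^3$ with
\begin{equation}\label{eq:record}
|c(\phi(x))-c(\phi(x'))|\leq\delta^m\quad\Longrightarrow\quad|e'(x)-e'(x')|\leq\delta .
\end{equation}

By condition (c) there are points $y_1,\dots,y_q\in X$, with $q\leq(3/(\delta\eps_3))^d\leq\delta^{-3d}$, such that every $b^0(x)$ is within $\eps_3$ of some $b^0(y_j)$. Let $K=C_0\eps$, where $C_0$ is fixed below, and let $W=4dMK$. Put
$$
D_j(x)=K|b^0(x)-b^0(y_j)|_2^2=\langle\pi_j,\hat b^0(x)\rangle+K|b^0(y_j)|_2^2 ,
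$$
where the $i$-th block of $\pi_j$ is $K(-2b_i^0(\phi_i(y_j)),1)$. Then $0\leq D_j\leq W$ and $|\pi_j|\leq2K$. Let $\Pi$ be the union of the segments $[-\pi_j,\pi_j]$, and put
$$
Z_i=v_i(T)\times\Pi\times[0,1]^3 .
$$
For $0<\rho\leq1$ the set $Z_i$ is covered by at most $72q\delta^{-1}\rho^{-5}$ sets of diameter at most $\rho$. Hence it contains a $\delta^{m+5}$-net $\mathcal N_i$ with at most $\delta^{-A}$ points.

\subsection*{The change in $b^1$}
For $\zeta\in Z_i$ write $b^1(\zeta)\in\RR^M$ for the $b^1_i$ component of its first factor. The next lemma is a random embedding argument of the type used in \cite{HK}.

\begin{lemma}\label{lem:code}
There is a map $\beta_i\colon Z_i\to\RR^M$, with Lipschitz constant at most $\delta^{-m-2}$ and $|\beta_i(\zeta)-b^1(\zeta)|\leq\eps^3$, such that
$$
|\beta_i(\zeta)-\beta_i(\zeta')|\leq2\eps_1\quad\Longrightarrow\quad|\zeta-\zeta'|\leq\delta^{m+1}.
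$$
\end{lemma}

\begin{proof}
Define the $k$-th component of $\beta_i(\zeta)-b^1(\zeta)$ to be
$$
\eps^3\dist(\theta_k+\langle\xi_k,\zeta\rangle,\ZZ).
$$
Here the $\theta_k$ are uniform in $[0,1]$, the entries of the vectors $\xi_k$ are uniform in $[0,2\delta^{-m-1}]$, and all are independent. The first two assertions hold for every outcome.

Suppose $|\zeta-\zeta'|\geq\delta^{m+1}/2$. Condition on all entries of $\xi_k$ except one at which $|\zeta-\zeta'|$ is attained. Then $\langle\xi_k,\zeta-\zeta'\rangle$ is uniform on an interval of length at least $1$. So the pair $(\theta_k+\langle\xi_k,\zeta\rangle,\,\theta_k+\langle\xi_k,\zeta'\rangle)$ has density at most $2$ on $(\RR/\ZZ)^2$. The difference of their distances to $\ZZ$ therefore lies in a given interval of length $l$ with probability at most $4l$. It follows that $|\beta_i(\zeta)-\beta_i(\zeta')|\leq3\eps_1$ has probability at most $(24\eps^{R-3})^M$.

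There are at most $\delta^{-2A}=\eps^{-M}$ pairs in $\mathcal N_i$. So for some outcome this event fails for all pairs of net points at distance at least $\delta^{m+1}/2$. Replacing a point of $Z_i$ by a nearest net point changes $\beta_i$ by at most $\delta^3$, and the implication follows.
\end{proof}

For $t\in T$ and $\pi\in\Pi$ put $B_i(t,\pi)=\beta_i(v_i(t),\pi,c_i(t))$. Let $\Delta_i(t,\pi)\in(\RR^{M+1})^d$ have $i$-th block $\hat B_i(t,\pi)-\hat b_i^1(t)$ and all other blocks zero. Then $|\Delta_i|\leq C\eps^3$, with $C$ independent of $C_0$.

\subsection*{The cancellation}
Let $\Gamma$ be the graph formed from the segments $\{j\}\times[-1,1]$, $1\leq j\leq q$, by joining consecutive midpoints with edges. Define continuous maps $\pi\colon\Gamma\to\Pi$ and $w_i\colon\Gamma\times T\to\RR$ on the segments by $\pi(j,s)=-s\pi_j$ and
$$
w_i((j,s),t)=s\big(W-K|b^0(y_j)|_2^2\big)+\frac{e(y_j)}{d}-\big\langle P^1(y_j),\Delta_i(t,-s\pi_j)\big\rangle .
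$$
On the joining edges put $\pi=0$ and interpolate $w_i$ linearly. For $\sigma\in\Gamma$ and $x\in X$, with $t=\phi_i(x)$, set
$$
u_i(\sigma,x)=w_i(\sigma,t)+\langle\pi(\sigma),\hat b^0(x)\rangle+\big\langle P^1(x),\Delta_i(t,\pi(\sigma))\big\rangle-\frac{e(x)}{d}.
$$
Then $u_i((j,s),x)=s(W-D_j(x))+E$, where
$$
E=\big\langle P^1(x)-P^1(y_j),\Delta_i(t,-s\pi_j)\big\rangle-\frac{e(x)-e(y_j)}{d}.
$$

If $|b^0(x)-b^0(y_j)|\leq\eps$, condition (b) gives $|E|\leq\eps_3$. Otherwise $|E|\leq C\eps^3\leq K\eps^2\leq D_j(x)$, once we fix $C_0$ large enough. In both cases
$$
|u_i((j,s),x)|\leq W+\eps_3 .
$$
The same bound holds on the joining edges, where $u_i$ is a convex combination of its values at the endpoints. Moreover, if $j$ is chosen with $|b^0(x)-b^0(y_j)|\leq\eps_3$, then
$$
|u_i((j,s),x)-sW|\leq2\eps_3\qquad\text{for all $i$ and $s$.}
$$

Since $\Gamma$ is connected, there is a path $S\to\Gamma$ sending each $(j,s)$ to $(j,s)$. Pull back the functions $u_i/W$ along it and apply Proposition \ref{prop:balance} with $\eta=2\eps_3/W$. We obtain continuous maps $\sigma_i\colon T\to\Gamma$ with
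\begin{equation}\label{eq:small}
\Big|\sum_iu_i\big(\sigma_i(\phi_i(x)),x\big)\Big|\leq40d\eps_3 .
\end{equation}

Define a new system by
$$
\tilde z_i(t)=z_i(t)+w_i(\sigma_i(t),t),\qquad\tilde p_i^0(t)=p_i^0(t)+\pi(\sigma_i(t)),\qquad\tilde b_i^1(t)=B_i\big(t,\pi(\sigma_i(t))\big),
$$
leaving $p_i^1$ and $b_i^0$ unchanged. In each inner product in \eqref{eq:F} only one factor has changed. Therefore we have exactly
$$
\tilde F(x)-F(x)=e(x)+\sum_iu_i\big(\sigma_i(\phi_i(x)),x\big),
$$
and \eqref{eq:small} gives $\|f-\tilde F-e'\|\leq40d\eps_3$.

\subsection*{The new system is good}
The vector $\tilde v_i(t)$ is a function of
$$
\zeta_i(t)=\big(v_i(t),\pi(\sigma_i(t)),c_i(t)\big)\in Z_i ,
$$
and this function is defined on all of $Z_i$ with Lipschitz constant at most $\delta^{-m-2}$. So every value of $\tilde v_i$ is within $\delta^3$ of the image of $\mathcal N_i$. Using a fine subdivision of $T$, replace $\tilde v_i$ by a piecewise linear map $v_i'$ with vertices in that image and $\|v_i'-\tilde v_i\|\leq\delta^2$. Keep $z_i'=\tilde z_i$.

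The resulting system is within $C\eps$ of the original one. We check that it is $(\eps_1,1)$-good, with $e'$ in the role of $e$.

For (a), we have $\|e'\|\leq\eps_1^3$ and
$$
\|f-F'-e'\|\leq40d\eps_3+C\delta^2\leq\eps_2^3 .
$$

For (b), suppose that the values of the new $b^1$ at $x$ and $x'$ differ by at most $\eps_1$. Then those of $\tilde b^1$ differ by at most $2\eps_1$. By Lemma \ref{lem:code},
$$
|\zeta_i(\phi_i(x))-\zeta_i(\phi_i(x'))|\leq\delta^{m+1}\qquad\text{for all $i$.}
$$
Hence the values of the new $P^0$ differ by at most $4d\delta^2\leq\eps_4$, and $|e'(x)-e'(x')|\leq\eps_4$ by \eqref{eq:record}.

For (c), the set $v_i'(T)$ lies in a union of at most $\delta^{-2A}=1/\eps_5$ segments. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold, \emph{On functions of three variables}, Dokl. Akad. Nauk SSSR \textbf{114} (1957), 679--681.

\bibitem{BCCKS} D.~W. Berry, A.~M. Childs, R.~Cleve, R.~Kothari and R.~D. Somma, \emph{Simulating Hamiltonian dynamics with a truncated Taylor series}, Phys. Rev. Lett. \textbf{114} (2015), 090502.

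\bibitem{BHMT} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp, \emph{Quantum amplitude amplification and estimation}, Contemp. Math. \textbf{305} (2002), 53--74.

\bibitem{CV} R.~Cole and U.~Vishkin, \emph{Deterministic coin tossing with applications to optimal parallel list ranking}, Inform. and Control \textbf{70} (1986), 32--53.

\bibitem{Dzh1} S.~V. Dzhenzher, \emph{A simpler proof of Sternfeld's theorem}, J. Topol. Anal. \textbf{17} (2025), 1787--1794.

\bibitem{Dzh2} S.~V. Dzhenzher, \emph{Basic embeddings for continuous unitary-valued functions}, arXiv:2612.46776.

\bibitem{FF} H.~Federer and W.~H. Fleming, \emph{Normal and integral currents}, Ann. of Math. \textbf{72} (1960), 458--520.

\bibitem{HK} B.~R. Hunt and V.~Yu. Kaloshin, \emph{Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces}, Nonlinearity \textbf{12} (1999), 1263--1275.

\bibitem{Kah} J.-P. Kahane, \emph{Sur le th\'eor\`eme de superposition de Kolmogorov}, J. Approx. Theory \textbf{13} (1975), 229--234.

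\bibitem{Kol} A.~N. Kolmogorov, \emph{On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR \textbf{114} (1957), 953--956.

\bibitem{Lev} M.~Levin, \emph{Dimension and superposition of continuous functions}, Israel J. Math. \textbf{70} (1990), 205--218.

\bibitem{Lin} N.~Linial, \emph{Locality in distributed graph algorithms}, SIAM J. Comput. \textbf{21} (1992), 193--201.

\bibitem{MW} O.~C. McGehee and G.~S. Woodward, \emph{Continuous manifolds in $\RR^n$ that are sets of interpolation for the Fourier algebra}, Ark. Mat. \textbf{20} (1982), 169--199.

\bibitem{Mul} D.~M\"uller, \emph{A continuous Helson surface in $\RR^3$}, Ann. Inst. Fourier \textbf{34} (1984), no.~4, 135--150.

\bibitem{Nas} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956), 20--63.

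\bibitem{Ost} P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{Ste} Y.~Sternfeld, \emph{Dimension, superposition of functions and separation of points in compact metric spaces}, Israel J. Math. \textbf{50} (1985), 13--53.

\bibitem{Whi} H.~Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. \textbf{1} (1935), 514--517.

\end{thebibliography}

\end{document}
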